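\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Smoothness of Schubert curves and the Gieseker--Petri theorem\\ with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

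\begin{document}
\maketitle

\begin{abstract}
Levinson proved that the real points of a \emph{Schubert curve} are smooth, and asked whether its complex points are. We prove that a Schubert curve defined by three conditions is smooth if one of the conditions is a hook, or if it lies in $G(k,n)$ with $k\le 3$. In the hook case we identify the curve explicitly. This gives smooth Schubert curves of unbounded genus.

We then consider the Gieseker--Petri theorem with imposed ramification, which is known for two marked points. We show that, in every genus and for any number of points, it reduces to the case of three points on $\PP^1$. We deduce the theorem for any number of marked points in three cases: for pencils and nets with arbitrary ramification; in every rank, when all but two conditions are rows or columns; and for Brill--Noether curves, when all but two conditions are hooks. Levinson's question remains open in general.
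\end{abstract}

\section{Introduction}\label{sec:intro}

We study the singularities of intersections of Schubert varieties whose flags osculate the rational normal curve. These flags are far from general, so Kleiman's transversality theorem does not apply to them. With three flags there are not even any parameters to vary.

Let $W$ be the space of complex polynomials in $x$ of degree less than $n$, and let $G(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $W$. For $p\in\PP^1$, the \newword{osculating flag} $\cF_p$ consists of the spaces $\cF_p^j$ of polynomials vanishing to order at least $j$ at $p$. (The order of $f$ at $\infty$ is $n-1-\deg f$.) Let $\Omega(\lambda,p)$ be the Schubert variety of codimension $|\lambda|$ for this flag. A \newword{Schubert curve} is an intersection
\[S(\lambda_1,\dots,\lambda_r)=\Omega(\lambda_1,p_1)\cap\dots\cap\Omega(\lambda_r,p_r),\qquad \sum|\lambda_i|=k(n-k)-1,\]
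where the $p_i$ are distinct points of $\mathbb{RP}^1$. For three conditions we write $S(\alpha,\beta,\gamma)$ and use the points $0,1,\infty$.

Zero-dimensional intersections of this kind are reduced and real, by the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. Levinson \cite{Lev} deduced that the real points of a Schubert curve are smooth, and asked whether the whole curve is. Gillespie and Levinson \cite{GL} related the real topology of the curve to the genomic tableaux of Pechenik and Yong \cite{PY}. They also found Schubert curves of arbitrarily large arithmetic genus. As they observed, either some Schubert curves are singular or there are smooth ones of unbounded genus, and $K$-theory does not decide which.

Our first result answers Levinson's question in two families. A \newword{hook} is a partition $(a+1,1^b)$ with $a,b\ge0$.

\begin{thm}\label{thm:smooth}
The curve $S(\alpha,\beta,\gamma)\subset G(k,n)$ is smooth if one of $\alpha,\beta,\gamma$ is a hook, or if $\min(k,n-k)\le3$.
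\end{thm}

For hooks we determine the curve completely. Let $\gamma^c$ be the complement of $\gamma$ in the $k\times(n-k)$ rectangle, and let $\ell(\beta)$ be the number of parts of $\beta$.

\begin{thm}\label{thm:hook}
Let $\beta$ be a hook, and suppose $S=S(\alpha,\beta,\gamma)$ is nonempty.
\begin{itemize}
\item[(i)] If $\gamma^c/\alpha$ contains a $2\times2$ square, then $S$ is a disjoint union of copies of $\PP^1$.
\item[(ii)] Otherwise, suppose $\gamma^c/\alpha$ has $s$ edge-connected components and $\ell(\beta)+m$ nonempty rows. Then $S$ is the curve of degree $m$ subdivisors of the fibers of the degree $s$ rational function $\cN$ in \eqref{eq:N}. It is smooth and connected, of genus
\[1-\binom sm+(s-1)\binom{s-2}{m-1}.\]
\end{itemize}
\end{thm}

Our second main result concerns linear series in all genera. Let $(C,p_1,\dots,p_r)$ be a general pointed complex curve of genus $g$. Let $\cG=G^{k-1}_d(C)$ be the space of linear series of degree $d$ with a $k$-dimensional space of sections. Let $\cG(\lambda_\bullet)\subset\cG$ be the subscheme of series with ramification at least $\lambda_i$ at each $p_i$. Eisenbud and Harris \cite{EH86} proved that it is empty or has dimension
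\[\rho=g-k(g-d+k-1)-\sum|\lambda_i|.\]
Let $\cG^\circ(\lambda_\bullet)$ be the open subset of series that lie in the smooth locus of each of the $r$ Schubert conditions. It contains every series with exactly the prescribed ramification. Schubert curves are the case $g=0$, $\rho=1$.

For $r=0$, the smoothness of $\cG$ is the Gieseker--Petri theorem \cite{Gie}. Chan, Osserman and Pflueger \cite{COP} proved that $\cG^\circ(\lambda_\bullet)$ is smooth for $r\le2$. Pflueger \cite{Pfl} proved a related versality theorem for two points, and noted that it cannot extend to three. We prove smoothness for any number of points in the following cases.

\begin{thm}\label{thm:GP}
For every $g$ and $r$, the scheme $\cG^\circ(\lambda_\bullet)$ is smooth if one of the following holds:
\begin{itemize}
\item[(i)] $k\le3$;
\item[(ii)] all but at most two of the $\lambda_i$ consist of a single row or a single column;
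\item[(iii)] $\rho\le1$, and all but at most two of the $\lambda_i$ are hooks.
\end{itemize}
In case (iii), all of $\cG(\lambda_\bullet)$ is smooth.
\end{thm}

Part (i) treats maps to $\PP^2$ with arbitrary ramification at arbitrarily many points. (The case of pencils also follows from the theory of Hurwitz spaces.) In genus zero, parts (i) and (iii) show that the corresponding Schubert curves are smooth for general real osculation points. All three parts come from a reduction that is valid for arbitrary partitions.

\begin{thm}\label{thm:reduction}
Fix $k$. Suppose that, for every $n$, the Schubert cells of $G(k,n)$ for $\cF_0,\cF_1,\cF_\infty$ meet transversally. Then $\cG^\circ(\lambda_\bullet)$ is smooth for all $g$, $d$, $r$ and $\lambda_\bullet$.
\end{thm}

The hypothesis is the case $g=0$, $r=3$ of the conclusion. We do not know whether it holds for $k\ge4$, and we do not settle Levinson's question in full.

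Section \ref{sec:background} expresses transversality in terms of linear algebra. Section \ref{sec:three} gives two transversality criteria that hold in every dimension. We prove Theorems \ref{thm:smooth} and \ref{thm:hook} in Section \ref{sec:hooks}, and Theorems \ref{thm:GP} and \ref{thm:reduction} in Section \ref{sec:GP}. Sections \ref{sec:constructions} and \ref{sec:conjectures} contain examples and a conjecture.

\section{Background}\label{sec:background}

\subsection{Schubert cells and relations}

A subspace $V\in G(k,n)$ has \newword{ramification} $\lambda=\lambda_p(V)$ at $p$ if its nonzero elements vanish there to the orders $\lambda_i+k-i$, for $1\le i\le k$. These subspaces form the open cell of $\Omega(\lambda,p)$. The Wronskian of $V$, viewed as a binary form of degree $k(n-k)$, vanishes to order $|\lambda_p(V)|$ at $p$. Hence $\sum_p|\lambda_p(V)|=k(n-k)$.

The trace pairing identifies the cotangent space of $G(k,n)$ at $V$ with
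\[T_V^*=\{\xi\in\operatorname{End}W:\ \xi(W)\subset V,\ \xi(V)=0\}.\]
Let $\fn_p$ be the space of $\xi\in\operatorname{End}W$ with $\xi(\cF_p^j)\subset\cF_p^{j+1}$ for all $j$. In the monomial basis, $\fn_0$ and $\fn_\infty$ are the two spaces of strictly triangular matrices. A Schubert cell is an orbit of the stabilizer of $\cF_p$, so the cell through $V$ has conormal space
\[N_V(p)=T_V^*\cap\fn_p .\]
If $V$ is a smooth point of $\Omega(\lambda,p)$, the conormal space of $\Omega(\lambda,p)$ at $V$ is contained in $N_V(p)$.

\begin{definition}
A \newword{relation} at $V$ on distinct points $p_1,\dots,p_r$ is a nonzero tuple $(\xi_1,\dots,\xi_r)$ with $\xi_i\in N_V(p_i)$ and $\sum\xi_i=0$.
\end{definition}

Thus the cells through $V$ meet transversally at $V$ if and only if there is no relation. The reducedness theorem of Mukhin, Tarasov and Varchenko takes the following form.

\begin{thm}[\cite{MTV}]\label{thm:MTV}
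Let $p_1,\dots,p_r\in\mathbb{RP}^1$, and suppose $V$ is unramified at all other points. Then there is no relation at $V$ on $p_1,\dots,p_r$.
\end{thm}

\begin{lemma}\label{lem:special}
If $\lambda$ is a row or a column, every conormal vector to the smooth locus of $\Omega(\lambda,p)$ has rank at most one.
\end{lemma}

\begin{proof}
By continuity we may assume that $V$ lies in the open cell. If $\lambda=(a)$, let $f\in V$ have order $k+a-1$ at $p$. The maps $f\otimes\psi$, where $\psi$ kills $V+\cF_p^{k+a-1}$, form a subspace of $N_V(p)$ of dimension $a$. So they exhaust it. If $\lambda=(1^b)$, use the maps $f\otimes\psi$ where $f\in V\cap\cF_p^{k-b+1}$ and $\psi$ spans the annihilator of $V+\cF_p^{k-b+1}$.
\end{proof}

\subsection{Schubert curves and genomic tableaux}\label{sec:curves}

Each point $V$ of a Schubert curve $S$ has one unit of ramification beyond what is prescribed, at a point $z(V)\in\PP^1$. By \cite{Lev}, $S$ is reduced of pure dimension one, the map $z:S\to\PP^1$ is finite, and $S$ is smooth over $\mathbb{RP}^1$. Let $S^\circ\subset S$ be the dense open set where $z\notin\{p_1,\dots,p_r\}$. It is an intersection of open cells. So $S$ is smooth at $V\in S^\circ$ if and only if there is no relation at $V$.

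We also need the set $K(\gamma^c/\alpha;\beta)$ of \newword{ballot genomic tableaux} \cite[Lemma/Definition 4.1]{GL}. An element is a semistandard tableau of shape $\gamma^c/\alpha$ whose content is $\beta$ with one extra letter $i$, together with two marked squares containing $i$. The marked squares are non-adjacent and are consecutive among the $i$'s of the reading word. Deleting either one leaves a ballot word, that is, a word in which every suffix has partition content.

\begin{thm}[{\cite[Theorem 4.4 and Corollary 4.8]{GL}}]\label{thm:GL}
If $K(\gamma^c/\alpha;\beta)$ is empty, then $S(\alpha,\beta,\gamma)$ is a disjoint union of copies of $\PP^1$.
\end{thm}

\section{Relations of small rank}\label{sec:three}

We first rule out three-point relations in which one term has rank at most one.

\begin{proposition}\label{prop:rankone}
In any relation $(\xi_0,\xi_1,\xi_\infty)$ on $0,1,\infty$, the map $\xi_1$ has rank at least two.
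\end{proposition}

\begin{proof}
We have $\xi_1\ne0$, because $\fn_0\cap\fn_\infty=0$. Suppose $\xi_1=f\otimes\psi$, and let $j$ be the order of $f=\sum f_cx^c$ at $1$. Since $\xi_1\in\fn_1$, the functional $\psi$ kills $\cF_1^j$. So it is a combination of derivatives at $1$ of order less than $j$. Hence $\psi(x^c)=Q(c)$ for a polynomial $Q$ of degree less than $j$.

The matrix $\xi_1=-\xi_0-\xi_\infty$ has zero diagonal, so $f_cQ(c)=0$ for all $c$. By the Vandermonde determinant, $f$ has at least $j+1$ nonzero coefficients. Thus $Q=0$, a contradiction.
\end{proof}

The second criterion bounds the ramification of the subspace spanned by the images of a relation. The proof differentiates a kernel along the diagonal, in the spirit of Arbarello and Cornalba's work on the Petri map \cite{AC}.

\begin{proposition}\label{prop:bound}
Let $(\xi_1,\dots,\xi_r)$ be a relation on $p_1,\dots,p_r$. Put $U=\sum\xi_i(W)$ and $e=\dim U$. Then
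\[\sum_{q\notin\{p_1,\dots,p_r\}}|\lambda_q(U)|\ \le\ re(e-1)-2e^2 .\]
\end{proposition}

\begin{proof}
After a M\"obius transformation, all $p_i$ are finite. Choose a basis $f_1,\dots,f_e$ of $U$ and write $\xi_i=\sum_a f_a\otimes\psi_{ia}$. There is a unique polar part $h_{ia}$ at $p_i$, of order at most $n$, such that $\psi_{ia}(f)=\Res_{p_i}fh_{ia}$ for $f\in W$. Put $h_a=\sum_ih_{ia}$.

The $h_a$ are linearly independent. Indeed, a dependence among them would give a nonzero functional on $U$ killing every $\xi_i(W)$. Since $\sum_i\psi_{ia}=0$, the finite residues of $x^jh_a$ sum to zero for $0\le j<n$. Therefore $h_a=O(x^{-n-1})$ at infinity.

Let $y(u,x)=\sum_af_a(u)h_a(x)$, and consider the nonzero rational function
\[\Delta(x)=\Wr(f_1,\dots,f_e)\,\Wr(h_1,\dots,h_e)=\det\Big(\partial_u^j\partial_x^l\,y\,\big|_{u=x}\Big)_{0\le j,l<e}.\]
Because $\xi_i\in\fn_{p_i}$, the function $\sum_af_a(u)h_{ia}(x)$ is a combination of monomials $(u-p_i)^c(x-p_i)^{-b-1}$ with $c>b$. The other terms of $y$ are regular at $(p_i,p_i)$. So the $(j,l)$ entry of the determinant has a pole of order at most $j+l$ at $p_i$. It follows that $\Delta$ has a pole of order at most $e(e-1)$ there.

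At any other finite point $q$, the function $\Delta$ vanishes to order at least $|\lambda_q(U)|$. At infinity, the first Wronskian has degree $e(n-e)-|\lambda_\infty(U)|$. The span of the $h_a$ has a basis vanishing at infinity to orders at least $n+1,\dots,n+e$, so the second Wronskian is $O(x^{-e(n+e)})$. Hence $\Delta$ vanishes at infinity to order at least $2e^2+|\lambda_\infty(U)|$. Since $\Delta$ has as many zeros as poles, the inequality follows.
\end{proof}

\begin{corollary}\label{cor:nets}
If $k\le3$, there are no relations in $G(k,n)$ on three points. If $k\le2$, there are none on four real points.
\end{corollary}

\begin{proof}
Any three points can be made real. Take a relation at $V$. Then $U\subset V$, so the same tuple is a relation at $U\in G(e,n)$, and $1\le e\le k$. The bound in Proposition \ref{prop:bound} is $e(e-3)$ for $r=3$ and $2e(e-2)$ for $r=4$. In both cases it is at most zero. So $U$ is ramified only at the given real points, contrary to Theorem \ref{thm:MTV}.
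\end{proof}

\section{Hooks}\label{sec:hooks}

In this section $\beta=(a+1,1^b)$ and $S=S(\alpha,\beta,\gamma)$ is nonempty. Then $\alpha\subset\gamma^c$, and $\gamma^c/\alpha$ has $a+b+2$ squares. We begin with the case that $K$-theory settles.

\begin{proof}[Proof of Theorem \ref{thm:hook}(i)]
By Theorem \ref{thm:GL}, it suffices to show that there is no ballot genomic tableau. Suppose there is one, and let $u\le v$ be the two bottom entries of a $2\times2$ square. Then $u\ge2$, so $\beta_u\le1$. If $u=v$, these two adjacent squares are the marked ones, which is not allowed.

If $u<v$, at most one of them is marked, so we can delete a marked square different from both. In the resulting word the only $u$ immediately precedes a $v$. The suffix starting at that $v$ does not have partition content.
\end{proof}

From now on, assume that $\gamma^c/\alpha$ has no $2\times2$ square. We will describe $S$ by factorizations of polynomials in a pencil. Similar factorizations describe the Bethe ansatz for $\mathfrak{gl}_{1|1}$ \cite{LM}.

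\subsection{A rational function with real critical points}

Put $\mu_i=\alpha_i+k-i$ and $\nu_i=\gamma^c_i+k-i$. The integers $\mu_i,\dots,\nu_i-1$ label the diagonals that meet row $i$ of $\gamma^c/\alpha$. No diagonal contains two squares, so these sets are disjoint. Let $D$ be their union; then $|D|=a+b+2$. Its maximal runs of consecutive integers correspond to the $s$ components of the shape. Write the runs as
\[\{l_j,\dots,r_j-1\},\qquad l_1<r_1<l_2<\dots<l_s<r_s.\]
Set
\begin{equation}\label{eq:N}
A(t)=\prod_{j=1}^s(t-r_j),\qquad B(t)=\prod_{j=1}^s(t-l_j),\qquad \cN(t)=t+\frac{B(t)}{A(t)-B(t)} .
\end{equation}
The polynomial $A-B$ is coprime to $B$ and has leading term $-|D|\,t^{s-1}$. Thus $\cN(t)\sim(1-1/|D|)\,t$ at infinity, and $\cN$ has degree $s$. The fibers of $\cN$ form the base-point-free pencil of binary forms of degree $s$
\[\Lambda=\{L(t)A(t)-L(t-1)B(t):\ \deg L\le1\}.\]

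\begin{lemma}\label{lem:critical}
The function $\cN$ has $2s-2$ simple critical points. They are real, and their critical values are distinct.
\end{lemma}

\begin{proof}
We may assume $s\ge2$. On $(r_j,l_{j+1})$ the ratio $A/B$ runs from $0$ to $+\infty$. So $A-B$ has a root $q_j$ in this interval, and $q_1,\dots,q_{s-1}$ are all its roots. Since $\cN=t+(A/B-1)^{-1}$, the function $\cN$ tends to $-\infty$ just left of $q_j$ and to $+\infty$ just right of it. It therefore has a maximum on $(-\infty,q_1)$ and a minimum on $(q_{s-1},\infty)$.

On each of the $s-2$ intervals $(q_{j-1},q_j)$, it runs from $+\infty$ to $-\infty$. It is not monotone there, because
\[\cN(l_j)=l_j\le r_j-1=\cN(r_j).\]
So it has both a local minimum and a local maximum there. We have found $2s-2$ critical points. By the Riemann--Hurwitz formula they are simple and there are no others.

Every real number has a preimage of odd multiplicity in each of the $s-2$ bounded intervals. This leaves room for at most one double point in its fiber.
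\end{proof}

For $0\le m\le s$, let
\[\Gamma=\{(P,Q)\in\PP^{s-m}\times\PP^m:\ PQ\in\Lambda\},\]
where $\PP^j$ is the space of binary forms of degree $j$ up to scale. This is the curve of subdivisors in Theorem \ref{thm:hook}.

\begin{lemma}\label{lem:Gamma}
The curve $\Gamma$ is smooth and connected, of genus $1-\binom sm+(s-1)\binom{s-2}{m-1}$.
\end{lemma}

\begin{proof}
Multiplication $\PP^{s-m}\times\PP^m\to\PP^s$ is finite of degree $\binom sm$. The image of its differential consists of the forms divisible by $\gcd(P,Q)$. On $\Gamma$ this divisor has degree at most one, by Lemma \ref{lem:critical}. Since $\Lambda$ has no base point, multiplication is transverse to the line $\PP\Lambda$. So $\Gamma$ is smooth.

The monodromy group of $\cN$ is transitive and generated by transpositions, so it is the full symmetric group. It acts transitively on $m$-element subsets, so $\Gamma$ is connected. Over each critical value, $\Gamma\to\PP\Lambda$ has $\binom{s-2}{m-1}$ simple ramification points. The genus follows from the Riemann--Hurwitz formula.
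\end{proof}

\subsection{The map from $S$ to $\Gamma$}

For $h\in W$, let $h_{\le c}$ be the sum of its terms of degree at most $c$. For $V\in S$, define
\[E_c=\{h\in V:\deg h\le c\}\ \subset\ T_c=\{h_{\le c}:h\in V\}.\]
The Schubert conditions at $\infty$ and $0$ say that
\begin{equation}\label{eq:dims}
\dim E_c\ge\#\{i:\nu_i\le c\},\qquad \dim T_c\le\#\{i:\mu_i\le c\},
\end{equation}
with equality when $V\in S^\circ$. The two counts differ by one if $c\in D$, and agree otherwise. In particular $E_c=T_c$ for $c\notin D$.

Let $I=\bigcup_j\{l_j,\dots,r_j\}$, so that $|I|=|D|+s$. An exponent $c\in\{0,\dots,n-1\}$ outside $I$ has $c-1\notin D$ and $c\notin D$. By \eqref{eq:dims} there are two kinds of such exponents. If $c=\mu_i=\nu_i$ for an empty row $i$, then $x^c\in V$. Otherwise $x^c$ occurs in no element of $V$. Let $I_1$ and $I_0$ be the sets of exponents of the first and second kind.

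The vanishing orders prescribed by $\beta$ are $0,\dots,k-1$, with $k-1-b$ replaced by $k+a$. Hence $V$ contains a nonzero $f=\sum f_cx^c$ in $\cF_1^{k+a}$, and $V+\cF_1^{k-b}$ is killed by a nonzero functional $\psi$. The ramification of $V$ at $1$ exceeds $\beta$ by at most one square, so $f$ and $\psi$ are unique up to scale. Since $S$ is reduced, they depend algebraically on $V$.

Let $\Pi(t)=\prod_{c=0}^{n-1}(t-c)$. The condition on $f$ is that $\sum f_cc^j=0$ for $0\le j<k+a$. By Lagrange interpolation, and as in Proposition \ref{prop:rankone} for $\psi$, we can write
\[f_c=\frac{\widetilde P(c)}{\Pi'(c)},\quad \deg\widetilde P\le n-1-k-a;\qquad\qquad \psi(x^c)=\widetilde Q(c),\quad\deg\widetilde Q\le k-1-b.\]
Here $\widetilde P$ vanishes on $I_0$ and $\widetilde Q$ vanishes on $I_1$. Let $P$ and $Q$ be the quotients by the corresponding linear factors. The degree bound for $Q$ is $k-1-b-|I_1|=m$. The two degree bounds add up to $|I|-a-b-2=s$. Thus $0\le m\le s$, and we have a morphism
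\[\varphi:S\to\PP^{s-m}\times\PP^m,\qquad V\mapsto(P,Q).\]

\begin{lemma}\label{lem:image}
The image of $\varphi$ lies in $\Gamma$. Moreover, $\sigma_c=\psi(f_{\le c})$ vanishes for at most one $c\in D$.
\end{lemma}

\begin{proof}
If $c\notin D$, then $f_{\le c}\in V$, so $\sigma_c=0$. Define $\Psi$ and the polynomial $L$ by
\[\Psi(t)=\sum_{c\in D}\frac{\sigma_c}{t-c}=\frac{L(t)}{\prod_{c\in D}(t-c)} .\]
The residue of $\widetilde P\widetilde Q/\Pi$ at $c$ is $f_c\psi(x^c)=\sigma_c-\sigma_{c-1}$. Therefore
\[\frac{P(t)Q(t)}{\prod_{c\in I}(t-c)}=\Psi(t)-\Psi(t-1).\]
The left side is nonzero and is $O(t^{-|D|})$. So $\Psi$ is nonzero and is $O(t^{1-|D|})$, which means that $L\ne0$ and $\deg L\le1$. Clearing denominators gives $PQ=L(t)A-L(t-1)B\in\Lambda$. Finally, for $c\in D$ we have $\sigma_c=0$ only if $L(c)=0$.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $\varphi$ is injective on $S^\circ$.
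\end{lemma}

\begin{proof}
We recover $V$ from $f$ and $\psi$. The space $V$ is the direct sum of the lines $\CC x^c$ for $c\in I_1$ and of its parts supported on the intervals $[l_j,r_j]$. So we may work on one interval $[l,r]$, replacing $V$ and $f$ by their parts there. This does not change $\sigma_l,\dots,\sigma_{r-1}$. By Lemma \ref{lem:image}, we can choose $c_0\in[l,r-1]$ so that all of these numbers, except possibly $\sigma_{c_0}$, are nonzero.

We have $E_l=0$ and $T_l=\CC x^l$. Suppose that $l<c\le c_0$ and that $E_{c-1},T_{c-1}$ are known. Since $c-1$ and $c$ both lie in $D$, the equalities in \eqref{eq:dims} leave two cases, and the shape determines which one occurs.
\begin{itemize}
\item Neither dimension increases. Then $E_c=E_{c-1}$. This space does not contain $f_{\le c}$, because $\sigma_{c-1}\ne0$. So $T_c=E_c+\CC f_{\le c}$.
\item Both dimensions increase. Then $T_c=T_{c-1}\oplus\CC x^c$. The functional $\psi$ is nonzero on this space, because $\sigma_{c-1}\ne0$. So $E_c=T_c\cap\ker\psi$.
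\end{itemize}
Thus $E=E_{c_0}$ and $T=T_{c_0}$ are determined. We have also shown that
\begin{equation}\label{eq:either}
f_{\le c_0}\notin E\quad\text{or}\quad\psi(T)\ne0,\qquad\text{provided }c_0>l.
\end{equation}
Now run the same argument downward from $r$. It determines the space $E'$ of elements of $V$ supported in degrees above $c_0$, and the projection $T'$ of $V$ to those degrees. It also gives the analogue of \eqref{eq:either}, provided $c_0+1<r$.

Both inclusions in $E\oplus E'\subset V\subset T\oplus T'$ have codimension one. So $V$ is determined unless $f\in E\oplus E'$ and $\psi(T\oplus T')=0$. In that case \eqref{eq:either} and its analogue force $l=c_0=r-1$. Then $E=E'=0$, and both $P$ and $Q$ vanish at $l$ and at $r$. So $PQ$ has two multiple roots, contrary to Lemma \ref{lem:critical}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:smooth} and \ref{thm:hook}}

The complement of $S^\circ$ is finite and $\Gamma$ is irreducible. By Lemma \ref{lem:injective}, $S$ has only one component, and $\varphi:S\to\Gamma$ is finite and birational. Since $S$ is reduced and $\Gamma$ is smooth, $\varphi$ is an isomorphism. With Lemma \ref{lem:Gamma}, this proves Theorem \ref{thm:hook}(ii).

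M\"obius transformations permute $0,1,\infty$, so the hook case of Theorem \ref{thm:smooth} follows. The case $k\le3$ follows from Corollary \ref{cor:nets} and Section \ref{sec:curves}. For $n-k\le3$, apply $V\mapsto V^\perp$ for the $SL_2$-invariant pairing on $W$. This pairing satisfies $(\cF_p^j)^\perp=\cF_p^{n-j}$, so it takes Schubert curves in $G(k,n)$ to Schubert curves in $G(n-k,n)$. \qed

\section{The Gieseker--Petri theorem}\label{sec:GP}

\subsection{Petri relations}

Let $C$ be a general curve, so that $\cG$ is smooth, and fix an integer $M>d$. Trivialize the universal line bundle locally near a point of $\cG\times\{p_i\}$. Taking Taylor expansions modulo order $M$ at $p_i$ gives a locally defined map $J_i:\cG\to G(k,M)$. The scheme $\cG(\lambda_\bullet)$ is the intersection of the preimages of the Schubert varieties.

\begin{definition}
A \newword{Petri relation} at $V\in\cG$ is a nonzero tuple $(\xi_1,\dots,\xi_r)$, where $\xi_i$ is conormal to the Schubert cell through $J_i(V)$, such that $\sum J_i^*\xi_i=0$.
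\end{definition}

A change of trivialization or of local coordinate preserves the Schubert cells, so the definition is independent of these choices. It is also independent of $M$. If $\cG^\circ(\lambda_\bullet)$ is singular at $V$, then there is a Petri relation at $V$ in which each $\xi_i$ is conormal to the Schubert variety for $\lambda_i$.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{COP}}]\label{thm:COP}
On a general twice-marked complex curve, each $\cG^\circ(\lambda_1,\lambda_2)$ is empty or smooth of dimension $\dim\cG-|\lambda_1|-|\lambda_2|$.
\end{thm}

Apply this to the exact ramification of a series. It shows that a general twice-marked curve has no Petri relations, and that the total ramification at its two marked points is at most $\dim\cG$.

\subsection{Reduction to three points}

We let all the marked points but two approach $p_1$, at different rates. The argument follows leading terms from one scale to the next, as in Eisenbud and Harris's proof of the classical theorem \cite{EH83}; see also \cite{Pfl}.

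\begin{proposition}\label{prop:reduction}
Let $(C,p_1,p_r)$ be general, and fix integers $e_2,\dots,e_{r-1}$. Suppose that, for a Zariski dense set of $(p_2,\dots,p_{r-1})$, some $V\in\cG(\lambda_\bullet)$ has a Petri relation with $\operatorname{rank}\xi_j\le e_j$ for $1<j<r$. Then there are an index $1<j<r$, an integer $n$ and a subspace $V^*\in\Omega(\lambda_j,1)\subset G(k,n)$ such that:
\begin{itemize}
\item[(a)] there is a relation $(\eta_0,\eta_1,\eta_\infty)$ at $V^*$ on $0,1,\infty$ with $\operatorname{rank}\eta_1\le e_j$;
\item[(b)] the total ramification of $V^*$ on $\CC\setminus\{0\}$ is at most $|\lambda_j|+\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a degenerating family.} The configurations that admit such a relation form a constructible set, which therefore contains a dense open set. Let $x$ be a local coordinate at $p_1$. Put $x_1=0$, and place $p_j$ at
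\[x_j=c_j\epsilon^{\,r-j}\qquad(1<j<r),\]
with general constants $c_j$. This is a point of that open set over the field of convergent Puiseux series in $\epsilon$. The field is algebraically closed, so we can choose $V(\epsilon)$ and $\xi_i(\epsilon)$ over it. Since $\cG$ is projective, $V(\epsilon)$ has a limit $V_0$.

Trivialize the universal line bundle near $(V_0,p_1)$, so that sections become holomorphic functions of $x$. Let $n=(r-1)M$. Taking remainders modulo $\prod_{i<r}(x-x_i)^M$ gives maps
\[J_\epsilon:\cG\to G(k,n)\]
defined near $V_0$. They depend holomorphically on $\epsilon$, including at $\epsilon=0$, where $J_0$ is Taylor expansion at $p_1$.

For $\epsilon\ne0$ and $i<r$, the map $J_i$ is $J_\epsilon$ followed by reduction modulo $\cF_{x_i}^M$. This reduction is injective on $J_\epsilon(V(\epsilon))$, because $M>d$. So $\xi_i$ pulls back to an element of $N_{J_\epsilon(V(\epsilon))}(x_i)$ of the same rank, which we again call $\xi_i$. Put $\Xi_j=\xi_1+\dots+\xi_j$. The Petri relation becomes
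\begin{equation}\label{eq:petri}
J_\epsilon^*\,\Xi_{r-1}+J_r^*\,\xi_r=0 .
\end{equation}

\emph{Step 2: the rescaled limits.} For $1<j<r$, substitute $x=x_jy$ in $J_\epsilon(V(\epsilon))$, and let $V_j^*\in G(k,n)$ be the limit as $\epsilon\to0$. Then $V_j^*\in\Omega(\lambda_j,1)$.

The number of roots of the Wronskian of $J_\epsilon(V(\epsilon))$ that tend to $0$ equals the total ramification of $V_0$ at $p_1$. By Theorem \ref{thm:COP}, this number is at most
\[\dim\cG-|\lambda_r|=\rho+\sum_{i<r}|\lambda_i| .\]
At least $|\lambda_i|$ of these roots lie at $x_i$. For $i\ne j$ they tend to $0$ or $\infty$ in the coordinate $y$. Hence every $V_j^*$ satisfies (b). We assume that no $V_j^*$ satisfies (a), and derive a contradiction.

\emph{Step 3: leading terms.} For a matrix $\Xi$ of Puiseux series, let $\Xi^{(w)}$ be its part of \emph{weight} $w$, which sends each $x^c$ to a multiple of $x^{c+w}$. Thus $\fn_0$ is spanned by the positive weights and $\fn_\infty$ by the negative weights. The substitution $x=\epsilon^\tau y$ multiplies $\Xi^{(w)}$ by $\epsilon^{w\tau}$. For $\Xi\ne0$, let $\ini_\tau\Xi$ be the leading coefficient of the resulting series. Its weights are the $w$ that minimize $\operatorname{ord}_\epsilon\Xi^{(w)}+w\tau$. Consequently:
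\begin{equation}\label{eq:monotone}
\text{if $\tau'<\tau$, each weight of $\ini_{\tau'}\Xi$ is at least each weight of $\ini_\tau\Xi$.}
\end{equation}

We claim that, for each $j<r$, one of the following holds:
\begin{itemize}
\item $\xi_1=\dots=\xi_j=0$;
\item $\Xi_j\ne0$, and $\ini_\tau\Xi_j\in\fn_0$ for all $\tau<r-j$.
\end{itemize}
This is clear for $j=1$, since $\xi_1$ has only positive weights. Suppose it holds for $j-1$. We may assume $\xi_j\ne0$. Substitute $x=x_jy$, and multiply the pair $(\Xi_{j-1},\xi_j)$ by a power of $\epsilon$ so that it has a finite nonzero limit $(\eta_0,\eta_1)$. The constant $c_j$ does not affect which weights occur, so $\eta_0\in\fn_0$ by induction. Also $\eta_1\in\fn_1$ has rank at most $e_j$, and both maps lie in $T^*_{V_j^*}$.

Since $V_j^*$ does not satisfy (a), the sum $\eta=\eta_0+\eta_1$ is not in $\fn_\infty$. In particular $\eta\ne0$, so $\Xi_j\ne0$ and $\eta$ has the same weights as $\ini_{r-j}\Xi_j$. The largest of these weights is nonnegative. As $\eta^2=0$, the part of $\eta$ of largest weight has square zero, so it cannot be a nonzero diagonal matrix. The largest weight is therefore positive, and \eqref{eq:monotone} proves the claim.

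\emph{Step 4: the limit on $C$.} By the claim, the pair $(\Xi_{r-1},\xi_r)$ is nonzero. Multiply it by a power of $\epsilon$ so that it has a finite nonzero limit. By the claim with $\tau=0$, the first entry of the limit lies in $\fn_0$. So both entries are conormal to the Schubert cells of $V_0$, at $p_1$ and $p_r$ respectively. The limit of \eqref{eq:petri} is then a Petri relation at $V_0$ on $(C,p_1,p_r)$. This contradicts Theorem \ref{thm:COP}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:GP} and \ref{thm:reduction}}

Discard any point with $\lambda_i=\varnothing$. By Theorem \ref{thm:COP} we may assume $r\ge3$. Number the points so that the two unrestricted partitions are $\lambda_1$ and $\lambda_r$. If $\cG^\circ(\lambda_\bullet)$ is singular for a general pointed curve, then Proposition \ref{prop:reduction} applies with all $e_j=k$. It gives a relation in $G(k,n)$ on three points. This proves Theorem \ref{thm:reduction}. Together with Corollary \ref{cor:nets}, it proves Theorem \ref{thm:GP}(i).

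In case (ii) we can take all $e_j=1$, by Lemma \ref{lem:special}. The resulting relation contradicts Proposition \ref{prop:rankone}.

In case (iii) we show that no point of $\cG(\lambda_\bullet)$ has a Petri relation. Otherwise we obtain $V^*$ as in Proposition \ref{prop:reduction}. By (b), either $V^*$ is ramified only at $0,1,\infty$, or it lies in $S^\circ$ for a Schubert curve $S(\alpha,\lambda_j,\gamma)$. A relation at $V^*$ contradicts Theorem \ref{thm:MTV} in the first case and Theorem \ref{thm:hook} in the second.

It follows that the total ramification of $V\in\cG(\lambda_\bullet)$ at the marked points is at most $\dim\cG\le1+\sum|\lambda_i|$. Schubert varieties are normal, so they are smooth along their cells of codimension one. Hence $\cG(\lambda_\bullet)=\cG^\circ(\lambda_\bullet)$, and this scheme is smooth. \qed

\section{Geometric constructions}\label{sec:constructions}

Theorem \ref{thm:hook} shows that the smooth alternative raised in \cite{GL} does occur.

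\begin{example}[Smooth Schubert curves of high genus]
Let $1\le m\le s-1$. In $G(s,2s)$, take
\[\alpha=\gamma=(s-1,s-2,\dots,1),\qquad\beta=(m,1^{s-1-m}).\]
The shape $\gamma^c/\alpha$ consists of $s$ isolated squares. So $S(\alpha,\beta,\gamma)$ is smooth and connected, of genus $1-\binom sm+(s-1)\binom{s-2}{m-1}$. For $m=2$ the genus is $\binom{s-2}2$. For $m=\lfloor s/2\rfloor$ it grows exponentially in $s$.
\end{example}

Theorem \ref{thm:GP} requires general points. The next family is smooth for \emph{all} real positions of arbitrarily many points.

\begin{proposition}\label{prop:allreal}
Let $a,b\ge1$ and $s=a+b$. For any distinct $p_1,\dots,p_s\in\mathbb R$, the Schubert curve
\[S=\Omega((a^b),\infty)\cap\Omega((1),p_1)\cap\dots\cap\Omega((1),p_s)\subset G(b+1,s+2)\]
is smooth.
\end{proposition}

\begin{proof}
By Section \ref{sec:curves} and complex conjugation, it suffices to treat points with $\im z>0$. They lie in the open cell of $\Omega((a^b),\infty)$. A point of this cell has the form $V=\ker\psi\oplus\CC f$. Here $\psi$ is a functional on polynomials of degree at most $b$ with $\psi(1)=1$, and $f$ is monic of degree $s+1$.

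Let $U(t)$ be the value of $\psi$ on the Taylor polynomial of $f$ of degree $b$ at $t$. Then $U$ is monic of degree $s+1$, and the divisor $\Omega((1),p)$ has equation $U(p)=0$. Differentiating gives
\[U'=PQ,\qquad P(t)=f^{(b+1)}(t),\qquad Q(t)=\psi\big((x-t)^b\big)/b!.\]
The polynomials $P$ and $Q$ have fixed leading terms. Their other coefficients and $U(0)$ are coordinates on the cell. Let $R=\prod(t-p_j)$. Then $S$ is given by $PQ=((t-z)R)'$. Since $R$ has simple roots, this pencil has no finite base point. As in Lemma \ref{lem:Gamma}, $S$ is smooth wherever $\deg\gcd(P,Q)\le1$. So it suffices to show that the multiple roots of $U'$ have total multiplicity at most three.

The roots of $U'$ are not real, and by the Gauss--Lucas theorem they lie in the upper half-plane. Their imaginary parts sum to $\frac s{s+1}\im z$. We show that each multiple root $t$ has $\im t\ge\frac14\im z$, which completes the proof.

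Put $u_j=i\im t/(t-p_j)$, so that $\re u_j=|u_j|^2$. Let $\sigma=\sum u_j$ and $\theta=\re\sigma>0$. The vanishing of $U'/U$ and its derivative at $t$ gives
\[z-t=\frac{i\im t}{\sigma},\qquad \sigma^2+\sum u_j^2=0 .\]
The real part of the second equation is
\[0=\theta^2-(\im\sigma)^2+2\sum(\re u_j)^2-\theta\ \le\ 3\theta^2-\theta .\]
So $\theta\ge1/3$, and $\im z/\im t=1+\re(1/\sigma)\le1+1/\theta\le4$.
\end{proof}

Osculating flags at real points are totally positive. The last example shows that total positivity alone does not give transversality at complex points.

\begin{example}[A totally positive problem that is not transverse]\label{ex:TP}
Let $W$ be the space of functions on $\mathbb Z/5$, with basis $f_c(j)=\zeta^{cj}$ for $-2\le c\le2$, where $\zeta=e^{2\pi i/5}$. For $\kappa\in\mathbb R$, let $D_\kappa$ multiply $f_{-2},\dots,f_2$ by $-i\kappa,-i,0,i,i\kappa$. Define real functionals $e_j(f)=f(j)$ and $d_j(f)=(D_\kappa f)(j)$. The five forms $e_j\wedge d_j$ define five Schubert divisors in $G(2,5)$. For $\kappa=2$, the operator $D_\kappa$ differentiates trigonometric polynomials, so the divisors come from osculating flags at five real points.

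Consider the determinants of five of the ten functionals $e_0,d_0,\dots,e_4,d_4$, where $d_j$ is used only together with $e_j$. For $\kappa=2$ they are confluent Vandermonde determinants and have the same sign. Splitting $W$ into even and odd functions, one finds that they vanish only when $\kappa$ is $\phi^3$, $\phi^{-1}$, $-\phi^{-3}$ or $-\phi$, where $\phi=(1+\sqrt5)/2$. So they still have the same sign at $\kappa=1$. For small $\delta>0$, the matrix with columns $e_0,\,e_0+\delta d_0,\dots,e_4,\,e_4+\delta d_4$ then has all maximal minors of one sign.

For $\kappa=1$, the subspace $V=\langle f_1,f_2\rangle$ lies on all five divisors. Their conormal vectors at $V$ are $\xi_j=(\zeta^{2j}f_1-\zeta^jf_2)\otimes(d_j-ie_j)$, and they satisfy $\sum_j\zeta^{-3j}\xi_j=0$.
\end{example}

\section{Conjectures}\label{sec:conjectures}

Our results suggest that real osculating flags behave like general flags for Grassmannian Schubert problems of every dimension.

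\begin{conjecture}\label{conj:main}
Let $p_1,\dots,p_r\in\mathbb{RP}^1$ be distinct. Then there are no relations on $p_1,\dots,p_r$. Equivalently, suppose $\xi_i\in\fn_{p_i}$ satisfy $\sum\xi_i=0$ and $\xi_i\xi_j=0$ for all $i,j$. Then every $\xi_i$ is zero.
\end{conjecture}

The conjecture implies that every Schubert curve is smooth. By Theorem \ref{thm:reduction}, its case $r=3$ implies the Gieseker--Petri theorem with arbitrary ramification at any number of general points. The first cases not covered by Corollary \ref{cor:nets} are $(k,r)=(4,3)$, $(3,4)$ and $(2,5)$. In the first of these, Proposition \ref{prop:bound} shows that a counterexample has total ramification at most four away from the marked points. By Example \ref{ex:TP}, a proof must use more than the total positivity of the flags.

\end{document}
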